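\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pg}{\mathsf{pg}}
\newcommand{\wh}{\widehat}
\newcommand{\rU}{{\rm U}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

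\begin{document}

\title{The mod 2 Toeplitz index for glide reflections: a correction and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The index theorem of Gomi and Thiang expresses the $\ZZ/2$ invariant of a chiral, glide-symmetric insulator as the parity of the kernel of a Toeplitz operator at an arbitrary edge momentum. A $2\times2$ example shows that this is false as stated, because a spectral flow term is missing. We give a short elementary proof of the theorem with this term restored, for all continuous unitary symbols. The term vanishes when the kernel has constant dimension, which can be arranged in every homotopy class.
\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{bulk-edge correspondence} recovers a topological invariant of a gapped Hamiltonian from the spectrum of its truncation to a half-space. For a chain with chiral symmetry, the correspondence is the classical formula for the index of a Toeplitz operator. Gomi and Thiang \cite{GT} found a crystallographic analogue for the wallpaper group $\pg$, in which the plane is cut along a glide axis and the glide reflection exchanges the two halves. The bulk and edge invariants lie in twisted equivariant $K$-theory groups \cite{FM}, which had been computed by Shiozaki, Sato and Gomi \cite{SSG1,SSG2}. They are linked by a Gysin map $\pi_*$ with values in $\ZZ/2$.

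The main theorem of \cite{GT}, Theorem 7.1 there, states that for a glide-symmetric unitary symbol $U$ with Toeplitz family $T_U$,
\begin{equation}\label{printed}
\pi_*[U]=\dim\Ker T_U(x) \mod 2
\end{equation}
at any momentum $x$ along the edge. The argument uses a Mayer--Vietoris computation of the edge group, a classification of twisted bundles with Clifford action, and four models of graded twisted $K$-theory, together with comparison theorems from \cite{Gomi}. The result is taken up again in \cite{GT2}. We know of no other proof and of no earlier correction.

\emph{In this generality Eq.~\eqref{printed} is false}, since its right-hand side can depend on $x$ (Proposition \ref{prop:counter}). What we prove, for the same symbols and at every $x$, is
\begin{equation}\label{corrected}
\pi_*[U]=\dim\Ker T_U(x)+\Sf_U(x) \mod 2,
\end{equation}
where $\Sf_U(x)$ counts the edge modes that pass through zero as the momentum runs from $x$ to $x+2\pi$ (Theorem \ref{thm:main}). So Eq.~\eqref{printed} holds exactly when this count is even. In particular it holds whenever the kernels form a vector bundle, and every class has such a representative. The $K$-theoretic form of the theorem, that the analytic push-forward constructed in \cite{GT} equals $\pi_*$, follows with no restriction on $U$ (Corollary \ref{cor:Karoubi}).

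The proof deforms any symbol to a normal form, and checks that the right-hand side of Eq.~\eqref{corrected} does not change on the way. Apart from the exact sequence which defines $\pi_*$, it uses the groups $\pi_1(\rU(N))=\ZZ$ and $\pi_2(\rU(N))=0$, and the stability of isolated eigenvalues. It needs no model of graded twisted $K$-theory and no previously computed $K$-group. That the edge group is $\ZZ/2$ comes out of the argument.

Several ingredients are borrowed. The glide operator, the model symbol $U_p$, and the plan of comparing the two indices on model symbols are from \cite{GT}. Matrix families with $Z(x+2\pi)=Z(x)^\dagger$, and the parity of crossings as their invariant, appear in \cite{SSG1}. Cutting the Brillouin torus along its invariant circles is the usual way to describe glide invariants, cf.\ \cite{SSG1,SSG2}. Restriction to the eigenspaces of a flip is a familiar device for Toeplitz plus Hankel operators, cf.\ \cite{Ehrhardt}. We define spectral flow by the partition method of Phillips \cite{Phillips}, in the form for unitaries that is used for the Maslov index \cite{BF,Furutani}.

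\subsection*{Outline}
Section \ref{sec:warmup} fixes the setting and gives the counterexample. In Section \ref{sec:bulk} we put bulk symbols into normal form, and in Section \ref{sec:edge} we construct the edge invariant. Section \ref{sec:index} combines the two to prove the index theorem.
\medskip

{\bf Notation}: We write $x,y$ for the quasimomenta $k_x,k_y$. They range over circles $\cB_x,\cB_y=\RR/2\pi\ZZ$, and $\ZZ_2$ acts on $\cB=\cB_x\times\cB_y$ by $(x,y)\mapsto(x,-y)$. In formulas containing $e^{\im x/2}$ we take $x\in\RR$, and in formulas containing $|y|$ we take $y\in[-\pi,\pi]$. Statements in \cite{GT} are numbered as in the arXiv version.

\section{Warm up: zero modes of a $\pg$-symmetric model}\label{sec:warmup}
\subsection{Symbols and their Toeplitz families}
A spectrally flattened Hamiltonian with chiral and $\pg$ symmetry has the form $\left(\begin{smallmatrix}0&U\\U^\dagger&0\end{smallmatrix}\right)$. As in \cite{GT}, it is specified by continuous maps $V:\cB_x\to\rU(2n)$ and $U:\cB\to\rU(2n)$ with
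\begin{equation}\label{data}
V(x)^2=e^{\im x},\qquad V(x)U(x,y)=U(x,-y)V(x).
\end{equation}
We call $U$ a \emph{symbol}. For fixed $V$ the symbols form a group, and $\simeq$ denotes homotopy within this group. A symbol is \emph{horizontal} if it does not depend on $y$, so that it is a loop of unitaries commuting with $V$. The basic example that is not horizontal is the \emph{Klein bottle phase},
$$
V_1(x)=\begin{pmatrix}0&e^{\im x}\\1&0\end{pmatrix},\qquad
U_p(x,y)=\begin{pmatrix}e^{\im y}&0\\0&e^{-\im y}\end{pmatrix}.
$$

Let $\sH=L^2(\cB_y)\otimes\CC^{2n}$, and let $P$ be the orthogonal projection onto the Hardy space $\cH^2\subset\sH$, spanned by the modes $e^{\im ly}$ with $l\ge0$. If $M_U(x)$ denotes multiplication by $U(x,\cdot)$ on $\sH$, the Toeplitz family of $U$ is
$$T_U(x)=PM_U(x)|_{\cH^2}.$$
For example $T_{U_p}(x)=S\oplus S^\dagger$, with $S$ the unilateral shift. Its kernel is one-dimensional for every $x$.

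\subsection{The kernel at a single momentum}
\begin{proposition}\label{prop:counter}
For any $x_*\in\cB_x$ there is a real-analytic symbol $U\simeq U_p$, with $V=V_1$, such that $\dim\Ker T_U(x)$ is $1$ at $x=x_*$ and $0$ at all other points of $\cB_x$.
\end{proposition}
\begin{proof}
Fix $0<s<\pi/2$ and put $\varphi(x)=s\sin\frac{x-x_*}{2}$. The functions $a=\cos\varphi$ and $b=\im e^{-\im x/2}\sin\varphi$ are $2\pi$-periodic, with $a^2+|b|^2=1$ and $e^{\im x}b=-\bar b$. Let
\begin{equation}\label{counter}
U=aU_p+bV_1=\begin{pmatrix}ae^{\im y}&-\bar b\\ b&ae^{-\im y}\end{pmatrix}.
\end{equation}
This matrix is unitary, and it satisfies Eq.~\eqref{data} because $U_p$ and $V_1$ do. Letting $s\to0$ deforms it to $U_p$. With $p_0=1-SS^\dagger$ the projection onto the constants,
$$
T_U^\dagger T_U=
\begin{pmatrix}aS^\dagger&\bar b\\-b&aS\end{pmatrix}
\begin{pmatrix}aS&-\bar b\\ b&aS^\dagger\end{pmatrix}
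=\begin{pmatrix}1&0\\0&1-a^2p_0\end{pmatrix}.
$$
The kernel is one-dimensional where $a^2=1$, which is only at $x_*$, and is zero elsewhere.
\end{proof}

Thus the parity of the kernel depends on the momentum, and there is no fixed momentum at which it is a homotopy invariant.

\begin{remark}
The error enters \cite{GT} in passing from Corollary 6.4 to Lemma 6.5. The dimension formula of the former is valid for Fredholm families whose kernels have been deformed into a vector bundle, but the latter applies it to arbitrary families. Proposition \ref{prop:counter} also contradicts Remark 7.4 of \cite{GT}.
\end{remark}

\section{Twisted $K$-theory classes in the bulk}\label{sec:bulk}
\subsection{Horizontal symbols}
\begin{lemma}\label{lem:horizontal}
Let $V$ be as in Eq.~\eqref{data}.
\begin{itemize}
\item[(a)] There is a continuous $g:\cB_x\to\rU(2n)$ with $g^\dagger Vg=V_1^{\oplus n}$.
\item[(b)] Two horizontal symbols whose determinants have the same winding number are homotopic through horizontal symbols.
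\end{itemize}
\end{lemma}
\begin{proof}
The unitary involution $e^{-\im x/2}V(x)$ changes sign under $x\mapsto x+2\pi$. Its $+1$ eigenspaces therefore form a vector bundle over $\RR/4\pi\ZZ$ whose fibres at $x$ and $x+2\pi$ are orthogonal complements. This bundle has rank $n$, and like every complex bundle on a circle it is trivial. Choose an orthonormal frame, written as a $2n\times n$ matrix $F(x)$.

(a) The matrix $G(x)=(F(x)+F(x+2\pi))/\sqrt2$ is $2\pi$-periodic, and $V(x)G(x)=e^{\im x/2}(F(x)-F(x+2\pi))/\sqrt2$. So the columns $G_j$ of $G$ give an orthonormal basis $G_1,VG_1,\dots,G_n,VG_n$, in which $V$ is $V_1^{\oplus n}$.

(b) A horizontal symbol $A$ preserves the eigenspaces of $V$. In the basis $(F(x),F(x+2\pi))$ it reads $f(x)\oplus f(x+2\pi)$, where $f=F^\dagger AF$. This identifies horizontal symbols with arbitrary loops $f:\RR/4\pi\ZZ\to\rU(n)$. Since $\det A(x)=\det f(x)\det f(x+2\pi)$, the loops $\det A$ and $\det f$ have the same winding number, and this number determines $f$ up to homotopy.
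\end{proof}

The bulk group $K^{1+\wh\nu}_{\ZZ_2}(\cB)$, whose twist $\wh\nu$ records the relation $V^2=e^{\im x}$, is described as in \cite[\S5.4]{GT}. It consists of the homotopy classes of symbols for $V=V_1^{\oplus n}$, stabilised by $U\mapsto U\oplus1_2$, with addition $[U]+[U']=[U\oplus U']=[UU']$. Horizontal symbols give $K^{1+\wh\nu}_{\ZZ_2}(\cB_x)$ in the same way.

For a general $V$, the class of $U$ is that of $g^\dagger Ug$. This change of basis commutes with $P$, and only conjugates the operators considered below by a unitary. We therefore take $V=V_1^{\oplus n}$ from now on.

\subsection{Normal form of a symbol}
\begin{proposition}\label{prop:normal}
Every symbol is homotopic to $A\,(U_p^m\oplus1_{2n-2})$ for some horizontal symbol $A$ and some $m\in\{0,1\}$.
\end{proposition}
\begin{proof}
The loops $U(\cdot,0)$ and $U(\cdot,\pi)$ commute with $V$. Their determinants are homotopic through $\det U(\cdot,y)$, so by Lemma \ref{lem:horizontal}(b) they are joined by a path $A_t$, $0\le t\le\pi$, of horizontal symbols. Then $C(x,y)=A_{|y|}(x)$ is a symbol, and $A_{s|y|}(x)$, $0\le s\le1$, is a homotopy between $A:=A_0$ and $C$. Hence $U\simeq AU'$, where $U'=C^{-1}U$ equals $1$ on the circles $y=0$ and $y=\pi$.

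A symbol which equals $1$ on these circles can be prescribed freely on $0\le y\le\pi$, and Eq.~\eqref{data} then determines the other half. Such symbols are therefore the same as maps from $\cB_x$ to the based loop space $\Omega\rU(2n)$. The components of $\Omega\rU(2n)$ are labelled by the winding number $w$ of the determinant along $0\le y\le\pi$, and they are simply connected because $\pi_2(\rU(2n))=0$. So any two such symbols with the same $w$ are homotopic.

Let $w$ be the winding number of $U'$, and let $m\in\{0,1\}$ be its parity. On $0\le y\le\pi$, the symbol $(e^{\im w|y|}U_p^m)\oplus1_{2n-2}$ is
$$\diag\big(e^{\im(w+m)y},\,e^{\im(w-m)y},\,1,\dots,1\big).$$
It equals $1$ at both ends and has winding number $w$, so it is homotopic to $U'$. Finally, the scalar factor is removed by the homotopy $e^{\im sw|y|}$, $0\le s\le1$.
\end{proof}

\section{Edge symmetry and the mod 2 invariant}\label{sec:edge}
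\subsection{A unitary operator from the glide reflection}
To decide whether an edge mode passes through zero or only touches it, we turn zero modes into eigenvectors of a unitary operator.

\begin{definition}
A \emph{twisted loop} is a norm-continuous family $W(x)$, $x\in\RR$, of unitaries on a Hilbert space, such that $W(x)-1$ is compact and $W(x+2\pi)=W(x)^{-1}$.
\end{definition}

The glide reflection in the edge acts on $\sH$ as $e^{\im x/2}J(x)$, where
$$(J(x)\psi)(y)=e^{-\im x/2}e^{-\im y}V(x)\psi(-y).$$
The unitary $J(x)$ sends the $l$-th Fourier mode to the $(-l-1)$-th. Together with Eq.~\eqref{data}, this gives
\begin{equation}\label{J}
J^2=1,\quad JP=(1-P)J,\quad JM_U=M_UJ,\quad J(x+2\pi)=-J(x).
\end{equation}
Let $H_U=PM_UJ|_{\cH^2}$ be the associated Hankel operator, and put $R_\pm=T_U\pm H_U$.

\begin{lemma}\label{lem:W}
The operators $R_\pm(x)$ are unitary, and $W_U=R_-^{-1}R_+$ is a twisted loop which depends continuously on $U$. Furthermore,
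$$\Ker(W_U(x)+1)=\Ker T_U(x).$$
\end{lemma}
\begin{proof}
By the first two relations in Eq.~\eqref{J}, $\iota_\pm=(1\pm J)/\sqrt2$ maps $\cH^2$ unitarily onto the $\pm1$ eigenspace of $J$, with inverse $\sqrt2P$. By the third, the unitary $M_U$ preserves both eigenspaces. So $\iota_\pm^{-1}M_U\iota_\pm=R_\pm$ is unitary. By the fourth, $x\mapsto x+2\pi$ exchanges $R_+$ and $R_-$, and thus inverts $W_U$. Norm continuity in $(U,x)$ is inherited from $M_U$ and $J$. Next,
$$W_U+1=2R_-^{-1}T_U,\qquad W_U-1=2R_-^{-1}H_U.$$
The first identity gives the kernel. The second shows that $W_U-1$ is compact: indeed $PM_U(1-P)$ has finite rank when $U(x,\cdot)$ is a trigonometric polynomial, and is compact in general by uniform approximation.
\end{proof}

\subsection{Spectral flow of a twisted loop}
Let $W$ be a twisted loop. Away from $1$, the spectrum of $W(x)$ consists of isolated eigenvalues of finite multiplicity. We write them as $-e^{\im\theta}$ with $|\theta|<\pi$, and call $\theta$ an \emph{eigenphase}. For an interval $I$ with endpoints in $(-\pi,\pi)$, let $N(x;I)$ be the number of eigenphases in $I$, with multiplicity. Put $d(x)=\dim\Ker(W(x)+1)$, the multiplicity of $\theta=0$. The twisting condition gives
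\begin{equation}\label{flip}
N(x+2\pi;I)=N(x;-I).
\end{equation}
We will use the following standard consequence of the continuity of spectral projections:
\begin{itemize}
\item[$(*)$] If neither endpoint of $I$ is an eigenphase, then this remains so under small norm perturbations of the unitary, and the number of eigenphases in $I$ does not change.
\end{itemize}

Given $x$, compactness provides a partition $x=x_0<\dots<x_r=x+2\pi$ and levels $\theta_1,\dots,\theta_r\in(0,\pi)$ such that $\theta_j$ is not an eigenphase anywhere on $[x_{j-1},x_j]$. The \emph{spectral flow} over this period is
\begin{equation}\label{Sf}
\Sf(x)=\sum_{j=1}^r\Big(N\big(x_j;[0,\theta_j)\big)-N\big(x_{j-1};[0,\theta_j)\big)\Big).
\end{equation}
It is the net number of eigenphases that move from $\theta<0$ to $\theta\geq0$ through $0$. Refining the partition does not change the sum. Neither does replacing $\theta_j$ by another admissible level, since by $(*)$ the number of eigenphases between the two levels is constant on $[x_{j-1},x_j]$. So $\Sf(x)$ is independent of the choices.

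\begin{lemma}\label{lem:index}
Let $W$ be a twisted loop.
\begin{itemize}
\item[(a)] The number $\ind W=d(x)+\Sf(x) \bmod 2$ is independent of $x$, and is invariant under norm-continuous homotopies of twisted loops.
\item[(b)] If $d$ is constant, then $\Sf(x)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Eq.~\eqref{flip},
$$N\big(x_0;[0,\theta_1)\big)-d(x_0)=N\big(x_0;(0,\theta_1)\big)=N\big(x_r;(-\theta_1,0)\big).$$
Let $I_j$ be the interval between $\theta_j$ and $\theta_{j+1}$. Collecting the terms of Eq.~\eqref{Sf} at each $x_j$ and discarding signs, we get
$$
d(x)+\Sf(x)\equiv N\big(x_r;(-\theta_1,\theta_r)\big)+\sum_{j=1}^{r-1}N(x_j;I_j)\mod 2.
$$
In each term on the right, neither endpoint of the interval is an eigenphase. If $W$ is perturbed slightly and all the $x_j$ are translated by the same small amount, the levels remain admissible, and by $(*)$ no term changes. So the parity is locally constant in $(W,x)$.

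(b) At any given point, choose $\theta>0$ so small that $[-\theta,\theta]$ contains no nonzero eigenphase. By $(*)$, the interval $(-\theta,\theta)$ contains exactly $d$ eigenphases at all nearby points, and since $d$ is constant they all equal $0$. With a fine partition and these levels, every term of Eq.~\eqref{Sf} is $d-d=0$.
\end{proof}

We write $\Sf_U(x)$ for the spectral flow of $W_U$. By Lemma \ref{lem:W}, the right-hand side of Eq.~\eqref{corrected} is $\ind W_U$.

\section{The $\ZZ/2$ bulk-edge index map}\label{sec:index}
\subsection{Topological Gysin map}
Let $\pi:\cB\to\cB_x$ be the projection. The topological index $\pi_*$ is by definition \cite[\S7.1]{GT} the map in the Gysin exact sequence
$$
K^{1+\wh\nu}_{\ZZ_2}(\cB_x)\xrightarrow{\pi^*}
K^{1+\wh\nu}_{\ZZ_2}(\cB)\xrightarrow{\pi_*}
K^{0+c+\wh\nu}_{\ZZ_2}(\cB_x)\to
K^{0+\wh\nu}_{\ZZ_2}(\cB_x)\xrightarrow{\pi^*}
K^{0+\wh\nu}_{\ZZ_2}(\cB),
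$$
where $c$ is the grading twist produced by the Thom isomorphism. The last arrow is injective, because $\pi$ has the equivariant section $x\mapsto(x,0)$. Hence \emph{$\pi_*$ is surjective, and its kernel consists of the classes of horizontal symbols}. The proof of the theorem uses nothing else about $\pi_*$ or its target.

\subsection{Index theorem}
\begin{theorem}\label{thm:main}
The group $K^{0+c+\wh\nu}_{\ZZ_2}(\cB_x)$ is isomorphic to $\ZZ/2$, and for all $V,U$ satisfying Eq.~\eqref{data} and all $x$,
$$\pi_*[U]=\dim\Ker T_U(x)+\Sf_U(x)\mod 2.$$
If $\dim\Ker T_U(x)$ does not depend on $x$, then
$$\pi_*[U]=\dim\Ker T_U(x)\mod 2.$$
Every symbol is homotopic to one with this property.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:normal}, $U\simeq A\,(U_p^m\oplus1)$ with $A$ horizontal and $m\in\{0,1\}$. The Toeplitz operator of the latter symbol is $A(x)(T_{U_p^m}\oplus1)$, whose kernel has dimension $m$ for all $x$. This proves the last assertion. By Lemmas \ref{lem:W} and \ref{lem:index}, and because $\pi_*[A]=0$, we also get
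$$\ind W_U=m,\qquad \pi_*[U]=m\,\pi_*[U_p].$$

The number $\ind W_U$ depends only on the class $[U]$, since it is homotopy invariant and $W_{U\oplus1}=W_U\oplus1$. It is $0$ for horizontal symbols and $1$ for $U_p$. So $[U_p]$ is not the class of a horizontal symbol, that is, $\pi_*[U_p]\ne0$. As $\pi_*$ is surjective, its target has exactly the two elements $0$ and $\pi_*[U_p]$. Hence $\pi_*[U]=m=\ind W_U$, which is the first formula. The second follows from Lemma \ref{lem:index}(b).
\end{proof}

In particular, if $\pi_*[U]\neq0$ then $T_U(x)$ has a zero mode for at least one $x$. By Proposition \ref{prop:counter}, there may be only one such momentum.

\begin{example}
Take the symbol of Eq.~\eqref{counter}, and regard the standard basis vectors $e_1,e_2$ of $\CC^2$ as constant functions in $\cH^2$. Then $H_U$ vanishes on $e_2^\perp$, and $R_\pm e_2=\pm e^{\im x/2}e^{\pm\im\varphi}e_1$. So the only eigenphase of $W_U(x)$ is $2\varphi(x)$. If $x=x_*$, the kernel has dimension $1$ and $\Sf_U(x)=0$. At any other momentum the kernel is zero, while the eigenphase runs from $2\varphi(x)$ to $-2\varphi(x)$, so that $\Sf_U(x)=\pm1$. In both cases the theorem gives $\pi_*[U]=1$.
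\end{example}

\subsection{Analytic push-forward in the Karoubi formulation}
The analytic index is also expressed in \cite[\S7.2]{GT} as a $K$-theory class. Put $\epsilon=2P-1$, and consider norm-continuous families $\eta(x)$, $x\in\cB_x$, of self-adjoint involutions of $\sH$ which anticommute with $J(x)$ and differ from $\epsilon$ by compact operators. Their homotopy classes form the Karoubi model of $K^{0+c+\wh\nu}_{\ZZ_2}(\cB_x)$, with $[\epsilon]$ as the zero element \cite[\S4]{Gomi}. The analytic push-forward of $[U]$ is defined in this model as the class of $\eta_U=M_U^\dagger\epsilon M_U$.

\begin{corollary}\label{cor:Karoubi}
For every symbol $U$, we have $[\eta_U]=\pi_*[U]$.
\end{corollary}
\begin{proof}
Any $\eta$ as above exchanges the eigenspaces of $J$, so $W^\eta=\iota_-^{-1}\eta\,\iota_+$ is unitary. Since $\epsilon\iota_+=\iota_-$, we have $W^\epsilon=1$, and $W^\eta-1$ is compact. Since $x\mapsto x+2\pi$ exchanges $\iota_+$ and $\iota_-$, the family $W^\eta$ is a twisted loop. From $M_U\iota_\pm=\iota_\pm R_\pm$ we get $W^{\eta_U}=W_U$.

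By Lemma \ref{lem:index}(a), $[\eta]\mapsto\ind W^\eta$ is a well-defined function on the edge group, which has two elements. It sends $[\epsilon]$ to $0$ and $[\eta_{U_p\oplus1}]$ to $1$, so it is the isomorphism with $\ZZ/2$. Its value on $[\eta_U]$ is $\ind W_U=\pi_*[U]$.
\end{proof}

\section*{Outlook}
\addcontentsline{toc}{section}{\protect\numberline{}Outlook}
As in \cite{GT}, the index theorem concerns unitary symbols, that is, spectrally flattened Hamiltonians. The existence of zero modes depends on this. For $0<t<1$, the matrix $U_p+tV_1$ is invertible, has the glide symmetry, and deforms to $U_p$ as $t\to0$. A vector $(f_1,f_2)$ in the kernel of its Toeplitz operator satisfies $Sf_1+te^{\im x}f_2=0$ and $tf_1+S^\dagger f_2=0$. These equations give $(1-t^2e^{\im x})f_1=0$, so $f_1=f_2=0$. The operator has Fredholm index zero, and is therefore invertible for every $x$.

The zero modes forced by Theorem \ref{thm:main} thus belong to the truncation of the flattened Hamiltonian, which determines the entanglement spectrum. It is known that a symmetry exchanging two half-spaces can protect modes in this spectrum without protecting modes of a physical edge, see for example \cite{CMR}. This distinction, and the spectral flow term, should be taken into account when seeking index theorems for other space groups.

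\end{document}
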